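\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The exact limit to the extra packing of mass induced by MGD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much mass can be packed in a star obtained by Minimal Geometric Deformation with the mimic constraint for the density. For arbitrary perfect fluid seeds of non--increasing density, and non--negative total radial pressure, we find in closed form the exact range of the compactness $M/R$ for each value of the decoupling parameter $\alpha$. The Buchdahl limit can be exceeded if and only if $-1/9<\alpha<0$, and the optimal bound over all $\alpha$ is $M/R<12/25$. Every bound with $-3/5<\alpha<0$ is approached by smooth stars with arbitrarily large radial adiabatic index. We also show that the extra packed Tolman IV interior reported previously violates a junction condition. In its place we construct stars with $M/R>0.45$, decreasing density and pressures, and both adiabatic indices above $4/3$.
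\end{abstract}

\maketitle

\section{Introduction}

Since Tolman's exact interiors \cite{tolman}, a central question about static spheres has been how large the compactness $u=M/R$ can be. For a perfect fluid of non--increasing density, Buchdahl \cite{buchdahl} proved that $u<4/9$. A star with $u>4/9$ is said to have extra packing of mass, and local anisotropy is the simplest way to obtain one \cite{bowers}. General anisotropic bounds were derived in \cite{guven,ivanov,bh}, and bounds for particular models in \cite{sharma}. Sharp bounds under energy conditions are due to Andr\'easson \cite{andreasson} and to Karageorgis and Stalker \cite{ks}. If the stresses are unrestricted, $u$ can approach $1/2$ \cite{bowers,florides,hassan}.

Gravitational decoupling by Minimal Geometric Deformation (MGD) \cite{ovalle,ovalle2} generates anisotropic interiors from a perfect fluid seed. Its strength is set by a parameter $\alpha$, and the equations are often closed by the mimic constraint for the density. Arias, Tello-Ortiz and Contreras \cite{arias} asked whether this mechanism gives extra packing with a Schwarzschild exterior. For the Tolman IV seed they reported that it does when $0.2<\alpha<0.333$ and the seed compactness obeys $u_0>0.38889$. Their example has $u=0.45$ and both adiabatic indices above $4/3$. They did not obtain a closed relation between $\alpha$ and the limiting compactness.

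Other ultracompact decoupled interiors start from a gravastar, whose pressure is negative \cite{ops,carrasco}. The recent sharp bounds of Andrade, Santana and Chicaiza-Medina \cite{andrade} concern successive extended decouplings of the Tolman IV family, with conditions on each source, and lie below $u=1/3$. To our knowledge, the optimal bound for the density mimic constraint with an arbitrary seed has not been found.

Our goal is to find it. We prove that the attainable compactnesses are exactly $0<u<U(\alpha)$, where
\begin{equation}\label{U}
U(\alpha)=
\begin{cases}
\dfrac{1+\alpha}{2}, & -1<\alpha<-\dfrac1{25},\\[3mm]
\dfrac{17+5\alpha-\sqrt{(1+\alpha)(1+25\alpha)}}{36}, & \alpha\ge-\dfrac1{25}.
\end{cases}
\end{equation}
Thus the mechanism proposed in \cite{arias} does work, but only for negative $\alpha$, and never with the Tolman IV seed.

Section \ref{s2} sets up the equations. Section \ref{s3} applies Buchdahl's argument to the seed and re-examines the Tolman IV example. Section \ref{s4} establishes (\ref{U}), Sec.~\ref{s5} constructs extra packed stars that pass the adiabatic index test, and Sec.~\ref{s6} contains our conclusions. We use $G=c=1$ and signature $(+,-,-,-)$.

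\section{Anisotropic sources: MGD with the density mimic constraint}\label{s2}

Consider the line element
\begin{equation}
ds^2=e^{\nu}dt^2-e^{\eta}dr^2-r^2d\Omega^2 .
\end{equation}
A prime denotes $d/dr$ and a dot denotes $r\,d/dr$. We define
\begin{equation}
y=e^{\nu/2},\qquad v=1-e^{-\eta}=\frac{2m}{r},\qquad h=\frac{\dot y}{y},\qquad E=\dot h+h^2-2h .
\end{equation}
With $\Delta=p_\perp-p_r$, the Einstein equations for the total source read
\begin{align}
8\pi r^2\rho&=v+\dot v,\label{rho}\\
8\pi r^2p_r&=2h(1-v)-v,\label{pr}\\
8\pi r^2\Delta&=(1-v)E-\tfrac12(1+h)\dot v+v.\label{del}
\end{align}

In MGD the source is $\bar T_{\mu\nu}+\alpha\theta_{\mu\nu}$ and $e^{-\eta}=\mu+\alpha f$. The pair $(\nu,\mu)$ is the seed, a perfect fluid solution with density $\bar\rho$, pressure $\bar p$ and compactness $u_0=[1-\mu(R)]/2$. By (\ref{del}), isotropy of the seed means
\begin{equation}\label{iso}
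\mu(E-1)+\tfrac12(1+h)\dot\mu+1=0 .
\end{equation}
The mimic constraint $\theta^0_0=\bar\rho$ gives $f=\mu-1$ \cite{ovalle2}. We take $\alpha>-1$ and write
\begin{equation}
a=1+\alpha,\qquad \beta=-\alpha .
\end{equation}
Then $v=a(1-\mu)$, $\rho=a\bar\rho$ and $u=au_0$. Equations (\ref{iso}) and (\ref{del}) become
\begin{equation}\label{master}
2(a-v)E=(1+h)\dot v-2v,\qquad 8\pi r^2\Delta=\beta E .
\end{equation}

Matching to the Schwarzschild vacuum at $r=R$ without a surface layer requires $v(R)=2u$, $y(R)^2=1-2u$ and $p_r(R)=0$. The second condition only normalizes $y$. The other two give, for any $f$,
\begin{equation}\label{match}
h(R)=\frac{u}{1-2u}.
\end{equation}

By a \emph{star} we mean a matched solution of (\ref{master}) on $[0,R]$ with the following properties.
\begin{itemize}
\item The centre is regular, $y>0$, $v<1$ and $M>0$. The functions $v$ and $h$ are continuous and piecewise smooth.
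\item The density is non--negative and non--increasing, and $p_r\ge0$.
\item The seed is a static space--time, that is, $\mu>0$.
\end{itemize}
If the last requirement is dropped we call the seed \emph{formal}. No sign is imposed on $\bar p$.

We shall build stars from curves $h=H(v)$, in the spirit of Bondi's phase plane \cite{bondi}. On such a curve, (\ref{master}) is equivalent to
\begin{equation}\label{F}
\dot v=F(v)\equiv\frac{2v+2(a-v)(H^2-2H)}{1+H-2(a-v)\,dH/dv}.
\end{equation}
Wherever $F$ is finite and positive, quadratures give $r$ and $y$. If two curves are tangent at a point, then $\dot v$ and $\dot h$ agree there. The two solutions therefore join with $\rho$, $p_r$, $p_r'$ and $p_\perp$ continuous.

\section{Buchdahl's limit revisited: what the seed allows}\label{s3}

We first recall Buchdahl's estimate \cite{buchdahl}, in a form that does not use the sign of $\bar p$. Suppose that $\mu>0$ on $[0,b]$, and put $s=\sqrt\mu$ and $w=(1-\mu)/r^2$. The function $w$ is proportional to the mean seed density, so it is positive and non--increasing. Equation (\ref{iso}) can be written as
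\begin{equation}\label{buch}
s\left(\frac{sy'}{r}\right)'=\frac12\,y\,w'\le0 .
\end{equation}
If $y'(b)>0$, it follows that
\begin{equation}
y(b)>y(b)-y(0)\ge\frac{s(b)y'(b)}{b}\int_0^b\frac{r\,dr}{\sqrt{1-w(b)r^2}}=\frac{b\,s(b)\,y'(b)}{1+s(b)} .
\end{equation}
Hence, whatever the sign of $y'$,
\begin{equation}\label{ceiling}
h<1+\frac1s .
\end{equation}

Since MGD leaves $h$ unchanged, the matching condition (\ref{match}) has three immediate consequences.

First, for an \emph{arbitrary} deformation $f$, Eqs.~(\ref{match}) and (\ref{ceiling}) give
\begin{equation}
\frac{u}{1-2u}<1+\frac{1}{\sqrt{1-2u_0}} .
\end{equation}
If $u_0\le u$, this implies $u<4/9$. So extra packing requires $u_0>u>4/9$: the deformation has to remove mass from the seed.

Second, Tolman IV has $y^2\propto A^2+r^2$, so $h=r^2/(A^2+r^2)<1$. Every MGD of it that is matched to the Schwarzschild vacuum therefore has
\begin{equation}
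u=\frac{R^2}{A^2+3R^2}<\frac13 .
\end{equation}
In \cite{arias} the constants $A$ and $C$ of the seed are fixed from $p_r(R)=0$ and from the difference $u-u_0$. The continuity of $g_{rr}$ is stated there but not enforced. The quoted values $(u,u_0,\alpha)=(0.45,0.39,0.3)$ do not satisfy $u=au_0$. With $R=1$ they give $A^2=11/13$ and $C^2=40/3$, which describe an interior with $u=0.26$ and $u_0=0.20$.

Third, the signs $\alpha>0$ and $\Delta\ge0$ adopted in \cite{arias} exclude extra packing for every seed and every density profile. In terms of $x=r^2$ one has $E=4x^2y_{xx}/y$. By (\ref{master}), these signs make $y$ concave in $x$. Then $xy_x\le y-y(0)<y$, so $h<2$ and $u<2/5$.

\section{Extra packing induced by MGD: the exact limit}\label{s4}

\noindent\textbf{Result 1.} \emph{For each $\alpha>-1$, the compactnesses of stars fill exactly the interval $0<u<U(\alpha)$, with $U$ given by (\ref{U}). If formal seeds are admitted, the interval is unchanged for $\alpha\ge-1/25$, and for $\alpha<-1/25$ it becomes $0<u<V(\alpha)$, where}
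\begin{equation}\label{V}
V(\alpha)=\frac{1+5\alpha+\sqrt{1-6\alpha+25\alpha^2}}{4}.
\end{equation}

We prove the upper bounds first, and then realize every value below them.

\medskip\noindent\emph{Upper bound for $\alpha\ge-1/25$.}
By (\ref{pr}), the condition $p_r\ge0$ is
\begin{equation}\label{floor}
h\ge\frac{v}{2(1-v)},\qquad v=a(1-s^2).
\end{equation}
Combining this with (\ref{ceiling}) gives $as(1-s)<2(as^2+\beta)$, that is,
\begin{equation}\label{quad}
3s^2-s+\frac{2\beta}{a}>0 .
\end{equation}
This holds at every radius out to which $\mu$ stays positive. For $\alpha\ge-1/25$ the left side vanishes at
\begin{equation}
s_+=\frac16\left(1+\sqrt{\frac{1+25\alpha}{1+\alpha}}\right)\in\left[\tfrac16,1\right).
\end{equation}
Since $s(0)=1$ and $s$ is continuous, $s>s_+$ throughout the star. In particular $\mu$ cannot vanish, even if formal seeds are allowed. Hence $u<a(1-s_+^2)/2$, which is the second line of (\ref{U}).

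\medskip\noindent\emph{Upper bounds for $\alpha<-1/25$.}
If $\mu(R)>0$, then $u=a[1-\mu(R)]/2<a/2$.

For a formal seed, let $v_*=2V(\alpha)$. This is the positive root of
\begin{equation}\label{vstar}
v(1-v)+\beta(4-5v)=0,
\end{equation}
and it lies in $(a,1)$. Put $h_*=v_*/[2(1-v_*)]$. We use the quantity $\omega=-\mu(1+h)^2$, which up to a constant factor is the one employed for isotropic spheres in \cite{bondi,ks}. Equation (\ref{iso}) gives
\begin{equation}
\dot\omega=2(1+h)\,[1-\omega\,\phi(h)],\qquad \phi(h)=\frac{h^2-2h-1}{(1+h)^2},
\end{equation}
and $\phi$ is increasing for $h\ge0$. Condition (\ref{floor}) says that $h\ge0$ and
\begin{equation}
\omega\le\Omega(h)\equiv\frac{(1+h)^2}{a}\left(\frac{2h}{1+2h}-a\right).
\end{equation}
The function $\Omega$ has positive derivative wherever it is positive. So for $\omega>0$,
\begin{equation}\label{gron}
\dot\omega\le2(1+h)\left[1-\omega\,\phi\big(\Omega^{-1}(\omega)\big)\right].
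\end{equation}
Let $\omega_*=\Omega(h_*)$. Equation (\ref{vstar}) is equivalent to $\omega_*\phi(h_*)=1$, so the bracket in (\ref{gron}) is a smooth function of $\omega$ that vanishes at $\omega_*$. Since $h$ is bounded, $\dot\omega\le K(\omega_*-\omega)$ for some constant $K$ when $\omega$ is just below $\omega_*$.

Now $\omega=-1$ at the centre, so by Gr\"onwall's inequality $\omega$ never reaches $\omega_*$. On the other hand, $v\ge v_*$ would give $h\ge h_*$ and then $\omega\ge\omega_*$. We conclude that $u<V(\alpha)$.

\medskip\noindent\emph{Uniform stars.}
Equation (\ref{buch}) is solved by $\mu=s^2=1-r^2/\ell^2$ and $y\propto c-s$. From here on $c$ denotes this constant, and regularity requires $c>1$. The density is constant, and
\begin{equation}\label{core}
h=\frac{1-s^2}{s(c-s)},\qquad
8\pi\ell^2p_r=a\,\frac{\gamma(s)-c}{c-s},\qquad
8\pi\ell^2\Delta=\frac{\beta(1-s^2)}{s^3(c-s)},
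\end{equation}
where
\begin{equation}
\gamma(s)=3s+\frac{2\beta}{as}.
\end{equation}
The function $\gamma$ is increasing for $s\ge s_1$, where $s_1=\sqrt{2\beta/(3a)}$ if $\beta>0$ and $s_1=0$ otherwise. Choose $s_R\in[s_1,1)$ with $\gamma(s_R)>1$, and set $c=\gamma(s_R)$. Then $p_r$ decreases outwards and vanishes at $s=s_R$. We obtain a star with $u=a(1-s_R^2)/2$.

For $\alpha\ge-1/25$ we have $s_1\le1/6\le s_+$ and $\gamma(s_+)=1$. Every $s_R\in(s_+,1)$ is then allowed, and so is every $u\in(0,U(\alpha))$.

For $1/25<\beta<3/5$ we have $s_1<1$ and $\gamma(s_1)=6s_1>1$. Every $s_R\in[s_1,1)$ is then allowed. This gives all $u\le v_1/2$, where
\begin{equation}
v_1=a(1-s_1^2)=1-\tfrac53\beta .
\end{equation}

\medskip\noindent\emph{An envelope without radial pressure.}
To go beyond $v_1$ we follow the curve $H=v/[2(1-v)]$. On it $p_r=0$ and $p_\perp=h\rho/2$, as in Florides' solution \cite{florides}. Here, however, the density profile is dictated by the isotropy of the seed. Equations (\ref{F}) and (\ref{rho}) give
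\begin{equation}\label{flor}
F=v\,\frac{v(1-v)+\beta(4-5v)}{2\beta-v(1-v)},\qquad
8\pi r^2\rho=v\,\lambda(v),\qquad \lambda=\frac{\beta(6-5v)}{2\beta-v(1-v)}.
\end{equation}
Let $v>0$ and $v_1\le v<v_*$, so that $3(1-v)\le5\beta$. The denominator in (\ref{flor}) is then positive, and $F>0$. Moreover,
\begin{equation}
F-2v=\frac{v^2\,[3(1-v)-5\beta]}{2\beta-v(1-v)}\le0 .
\end{equation}
The derivative $d\lambda/dv$ has the sign of $6-12v+5v^2-10\beta$, which is at most $5v^2-6v<0$. Therefore
\begin{equation}\label{rhodec}
\frac{\dot\rho}{\rho}=\frac Fv-2+\frac F\lambda\frac{d\lambda}{dv}<0 .
\end{equation}

For $1/25<\beta<3/5$, take as a core the uniform solution with $c=6s_1$. Its radial pressure has a double zero at $s_1$. Its curve is thus tangent to that of the envelope at $v_1$, and the two solutions join there. For $\beta\ge3/5$ we have $v_1\le0$. Since $F=2v+O(v^2)$, the envelope then extends to a regular centre by itself.

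In both cases any sphere of the envelope can serve as the surface. The seed is static as long as $v<a$, and the total solution is regular as long as $v<v_*$. This realizes every $u<a/2$ with a static seed, and every $u<V(\alpha)$ with a formal one. The proof of Result 1 is complete.

\medskip
Let us read off the consequences. For $\alpha\ge-1/25$, the function $U$ decreases from $7/15$, passes through $U(0)=4/9$, and tends to $2/5$ as $\alpha\to\infty$. For $\alpha<-1/25$ it is increasing. Hence
\begin{equation}\label{window}
\text{extra packing is possible}\iff-\tfrac19<\alpha<0,
\qquad \sup u=\tfrac{12}{25}.
\end{equation}
The optimal bound on the surface red--shift is accordingly $z_s<4$, twice Buchdahl's value.

The jump of $U$ from $7/15$ to $12/25$ has a simple origin. At $\alpha=-1/25$ the curves (\ref{ceiling}) and (\ref{floor}) are tangent. For smaller $\alpha$ they separate, and a solution can pass between them.

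With formal seeds the window widens to $-2/9<\alpha<0$, and $\sup u=(1+\sqrt2)/5$. The same number occurs in \cite{ks} under the different hypothesis $p_\perp\le\rho$, which our near--extremal stars violate.

As an elementary example, take $\alpha=-1/25$ and $s_R=1/5$. Then
\begin{equation}
e^{\nu/2}\propto\frac{61}{60}-\sqrt{1-\frac{24r^2}{25R^2}},\qquad
e^{-\eta}=1-\left(\frac{24}{25}\right)^2\frac{r^2}{R^2},\qquad u=0.4608 .
\end{equation}
Note that $8\pi r^2(p_r-a\bar p)=2\beta h$. For $\alpha<0$ the seed pressure is therefore negative near the surface, although the total pressures of our stars are non--negative.

\section{Extra packing and the adiabatic index}\label{s5}

The stability test used in \cite{arias} requires $\Gamma_r>4/3$ and $\Gamma_\perp>4/3$, where
\begin{equation}
\Gamma_i=\frac{\rho+p_i}{p_i}\,\frac{dp_i}{d\rho},\qquad i=r,\perp .
\end{equation}
We read $\Gamma_i>\Gamma_*$ as $(\rho+p_i)(-p_i')>\Gamma_*\,p_i\,(-\rho')$. This form also makes sense at the surface and in a uniform core.

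\medskip\noindent\textbf{Result 2.} \emph{(i) Let $-3/5<\alpha<0$ and $\Gamma_*>0$. There are smooth stars with $u$ arbitrarily close to $U(\alpha)$ such that, for $0<r\le R$,}
\begin{equation}\label{crit}
\rho>0,\qquad\rho'<0,\qquad p_r'<0,\qquad\Delta>0,\qquad\Gamma_r>\Gamma_* .
\end{equation}
\emph{(ii) For all $\alpha$ in an open interval containing $-1/10$, and $\Gamma_*=4/3$, one can also require $p_\perp'<0$ and $\Gamma_\perp>4/3$. In particular, all these conditions hold for some stars with $u>0.45$.}

\medskip
We first construct stars with a uniform core, where $\rho'=0$, and smooth them at the end. By (\ref{core}), in such a core $dp_r/ds$ and $dp_\perp/ds$ have the signs of
\begin{align}
G_r&=acs^2+2\beta s-\beta c,\label{Gr}\\
G_\perp&=(c-s)(2as^4-3\beta-\beta s^2)+s(\beta+\beta s^2+2as^4),\label{Gt}
\end{align}
respectively. Since $G_r$ increases with $s$, the inequality $p_r'<0$ holds in the whole core if it holds at its edge.

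\medskip\noindent\emph{Construction for (i).}
For $-1/25\le\alpha<0$ the uniform stars of Sec.~\ref{s4} suffice. For $1/25<\beta<3/5$, fix $v_R\in(v_1,a)$ and $L>0$, and use the envelope
\begin{equation}
H_\epsilon=\frac{v+\epsilon\,(v_R-v)e^{-Lv}}{2(1-v)},\qquad\text{on which}\qquad
8\pi r^2p_r=\epsilon\,(v_R-v)e^{-Lv}.
\end{equation}
Let $F_\epsilon$ be the corresponding function (\ref{F}). For small $\delta$, as $\epsilon\to0^+$, it converges in $C^1[v_1-\delta,v_R]$ to the function $F$ of (\ref{flor}). By (\ref{rhodec}), the inequalities $\rho>0$, $\rho'<0$ and $\Delta>0$ persist for small $\epsilon$.

Furthermore $p_r'<0$ up to and including the surface, and $-\dot p_r/p_r>LF_\epsilon$. Hence $\Gamma_r>LF_\epsilon/(-\dot\rho/\rho)$. As $\epsilon\to0$, the coefficient of $L$ tends uniformly to a positive function that does not depend on $L$. Taking first $L$ large and then $\epsilon$ small gives $\Gamma_r>\Gamma_*$.

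It remains to attach a core. By (\ref{core}), the uniform solutions are the level curves of $c=s+v/(ash)$. Along $H_0$ this function equals $\gamma(s)$, which has a nondegenerate minimum $6s_1>1$ at $v_1$. Along $H_\epsilon$ it therefore has a critical point near $v_1$, with value $c>1$. At that point a regular uniform core is tangent to the envelope. The resulting star has $u=v_R/2$, and we may take $v_R$ as close to $a$ as we wish.

\medskip\noindent\emph{Construction for (ii).}
We end the core at $s=s_0$ and continue along its tangent line in the $(\mu,1/h)$ plane. We verify all the inequalities for the limiting values
\begin{equation}
c=1,\qquad s_0=\tfrac12,\qquad\alpha=-\tfrac1{10},
\end{equation}
and then perturb these values.

In the core, $10G_r=9s^2+2s-1$ and $10G_\perp=18s^4+2s^3-s^2+4s-3$. Both are positive on $[1/2,1]$.

The envelope is $h=9/(2+4\mu)$, with $3\le h\le9/2$. Put $z=h-3\in[0,3/2]$. Equation (\ref{F}) gives
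\begin{equation}
\dot\mu=-\frac{9J}{2h},\qquad\dot h=2hJ,\qquad
J=\frac{18+12z-5z^2-2z^3}{Q},\qquad Q=18+15z+4z^2 .
\end{equation}
For any matter variable $q$ write $\hat q=80\pi r^2q$. Then
\begin{equation}
\hat\rho=\frac{27}2+\frac{81(2J-1)}{4h},\qquad
\hat p_r=27-7h+\frac{81}{4h},\qquad
\hat p_\perp=\hat p_r+h^2-2h+2hJ .
\end{equation}
The function $\hat p_r$ has negative derivative and vanishes at $h=9/2$. With $k=-dJ/dh$, direct expansion gives
\begin{align}
Q^2k&=54+324z+231z^2+60z^3+8z^4,\label{i1}\\
Q\,(2J-5+h)&=3z(4-z),\label{i2}\\
Q^2(2h-3J-3hk)&=486-648z-243z^2+414z^3+234z^4+32z^5,\label{i3}\\
Q^2(2h-5+2J-2hk)&=648+108z-261z^2-90z^3-12z^4.\label{i4}
\end{align}
Each identity yields one estimate.
\begin{itemize}
\item By (\ref{i1}), $k>0$, so $J$ decreases from $1$ to $4/11$. In particular $\dot h>0$ and $\Delta>0$.
\item By (\ref{i2}), $2J\ge5-h$, so $\hat\rho\ge81/h-27/4\ge45/4$.
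\item The right side of (\ref{i3}) is positive, because $414z^3-648z>-313$ and $234z^4-243z^2>-64$ for $z\ge0$. Hence $J/h+k<2/3$.
\item Since $Q\ge h(6+3z)$, we have $81Q^2/(4h^2)\ge729(1+z)$, which exceeds the right side of (\ref{i4}). Hence
\[
\frac{d\hat p_\perp}{dh}=2h-9-\frac{81}{4h^2}+2J-2hk<-4 .
\]
\end{itemize}
Now $\hat p_\perp=87/4$ at $h=3$, and $\hat p_\perp>29/2$ at $h=9/2$. The last estimate therefore gives $65/2-4h<\hat p_\perp\le135/4-4h$. It follows that
\begin{equation}\label{ratio}
3\hat\rho-2\hat p_\perp\ge\frac{243}{h}+8h-\frac{351}{4}\ge\frac94 .
\end{equation}

For the gradients define $q^\sharp=-40\pi r^3q'=\hat q-hJ\,d\hat q/dh$. For the density,
\begin{equation}
\rho^\sharp=\frac{27}2+\frac{81(2J^2+J-1)}{4h}+\frac{81}2Jk .
\end{equation}
Using $-1\le2J^2+J-1\le2J^2$ and the estimates above, we obtain
\begin{equation}
0<\rho^\sharp<\frac{27}2+27J,\qquad
p_r^\sharp>\hat p_r+27J,\qquad
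p_\perp^\sharp>\frac{65}2-4h+4hJ .
\end{equation}
So the density and both pressures decrease outwards. Since $0<J\le1$ and $4h\le18$,
\begin{equation}
p_\perp^\sharp-\tfrac45\rho^\sharp>\left(\tfrac{217}{10}-4h\right)-J\left(\tfrac{216}{10}-4h\right)>0 .
\end{equation}
Together with (\ref{ratio}), this gives
\begin{equation}
\Gamma_\perp=\left(1+\frac{\hat\rho}{\hat p_\perp}\right)\frac{p_\perp^\sharp}{\rho^\sharp}>\frac53\cdot\frac45=\frac43 .
\end{equation}
For the radial index we use $\hat\rho>11$, $27J>9$ and the inequality of arithmetic and geometric means:
\begin{equation}
(\hat\rho+\hat p_r)\,p_r^\sharp>\hat p_r\left(\hat\rho+27J+2\sqrt{27J\hat\rho}\right)\ge\hat p_r\,(30+27J)\ge\tfrac43\,\hat p_r\,\rho^\sharp .
\end{equation}
Thus $\Gamma_r>4/3$.

All these inequalities are strict on closed intervals. They involve only (\ref{Gr}), (\ref{Gt}) and rational functions of $h$, which depend continuously on $(c,s_0,\alpha)$. They therefore persist, on slightly larger intervals, for nearby parameters. We take $c>1$, which makes the centre regular.

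Let $h_\infty$ be the value of $h$ at which the tangent line reaches $\mu=0$. For $c=1$,
\begin{equation}
\frac1{h_\infty}=\frac{s_0(1+2s_0)}{2(1+s_0)^2},
\end{equation}
which has positive derivative in $s_0$. So, for $c>1$ fixed close to $1$, varying $s_0$ makes $h_\infty$ cover a neighbourhood of $9/2$.

Given $\alpha$ near $-1/10$, choose $h_\infty$ slightly below $a/(2\beta)$. At $\mu=0$ one then has $8\pi r^2p_r=2\beta h_\infty-a<0$. Hence $p_r$ has a simple zero at a positive value of $\mu$, and this value tends to $0$ as $h_\infty\to a/(2\beta)$. We place the surface there. The seed is static, and $u$ is as close to $a/2=U(\alpha)$ as we wish. For $\alpha>-1/10$ this limit exceeds $0.45$.

\medskip\noindent\emph{Smoothing.}
In both constructions $\rho$ is a non--increasing, continuous function of $x=r^2$ with at most one corner, and the solution extends slightly beyond $R$. Mollify $\rho$ on a scale $\sigma$, subtract $\sigma x$, and solve the linear equation (\ref{buch}) for $y$ with the same $y(0)$ and $dy/dx(0)$. The new density is smooth and has $\rho'<0$ for $r>0$.

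Near the centre everything depends smoothly on $(x,\sigma)$, and our inequalities, divided by the appropriate power of $r$, are strict at $r=0$. Away from the centre, $v$, $h$ and $\rho$ converge uniformly as $\sigma\to0$, because $\mu>0$. By (\ref{rho}), (\ref{pr}) and (\ref{master}), the quantities $p_r$, $p_\perp$ and $p_r'$ are smooth functions of $(r,v,h,\rho)$, while $p_\perp'$ is affine in $\rho'$.

Each required inequality is thus affine in $\rho'$, and it is strict on both sides of the corner. Up to a term that vanishes with $\sigma$, the new $\rho'$ is an average of nearby values of the old one. So the inequalities survive. The simple zero of $p_r$ survives as well, and $u$ changes by an arbitrarily small amount. This proves Result 2.

\section{Concluding Remarks}\label{s6}

We have obtained the exact Buchdahl limit for MGD with the density mimic constraint, for all values of the decoupling parameter and all seeds of non--increasing density. The restrictions $0.2<\alpha<0.333$ and $u_0>0.38889$ of \cite{arias} are replaced by $-1/9<\alpha<0$ and $u_0>u>4/9$. The compactness can approach, but not reach, $12/25$. The limit is unchanged if one requires a decreasing radial pressure, positive anisotropy and any prescribed lower bound on $\Gamma_r$, for $-3/5<\alpha<0$. Near $\alpha=-1/10$ it is also unchanged by the tangential conditions used in \cite{arias}.

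Two limitations should be kept in mind. As in \cite{arias}, we have imposed neither causality nor the dominant energy condition, and the stars that approach $12/25$ violate the latter. Also, the adiabatic index test is not a proof of dynamical stability, which would require a constitutive law for the perturbations. The optimal bound under the tangential conditions for the remaining values of $\alpha$ is left open.

\end{document}
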